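\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ws}[1]{\dot W^{1,#1}_\sigma}
\newcommand{\Hs}{\dot H^1_\sigma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Id}{Id}
\numberwithin{equation}{section}

\title{A Short Proof of the Convergence of the Method of Reflections\\ for Stokes Suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of H\"ofer's theorem that the method of reflections for countably many rigid spheres in a Stokes flow converges in $\dot W^{1,q}$, $1<q<\infty$, at a rate proportional to the local volume fraction. The interaction between the spheres is controlled by one interior estimate, applied once directly and once through duality. No multipole expansion or interpolation is needed. The proof also gives a stronger statement: the radii may be arbitrary, provided that the spheres stay disjoint after dilation by a large factor $\theta$, and the rate is then $\theta^{-3}$. The corresponding bounds in $L^\infty$ follow.
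\end{abstract}

\section{Introduction}

Let $B_i=B_{R_i}(X_i)\subset\R^3$, $i\in I$, be a finite or countable family of disjoint open balls, and let $K=\bigcup_i B_i$. If the balls are rigid inertialess particles in a fluid of unit viscosity, the velocity $v$ generated by a force $f$ satisfies
\begin{equation}\label{eq:strong}
\begin{gathered}
-\Delta v+\nabla p=f\ \text{ outside the particles},\qquad \dv v=0\ \text{ in }\R^3,\qquad ev=0\ \text{ in }K,\\
\int_{\partial B_i}\sigma n=\int_{B_i}f,\qquad
\int_{\partial B_i}(x-X_i)\times\sigma n=\int_{B_i}(x-X_i)\times f\qquad\text{for } i\in I.
\end{gathered}
\end{equation}
Here $ev=\frac12(\nabla v+\nabla v^T)$, $\sigma=2ev-p\Id$, and $n$ points into the particle.

The method of reflections starts from the flow $u$ that $f$ generates in the absence of particles. Given an approximation $w$, one subtracts for each $i$ the flow $Q_iw$ that would make $w$ rigid in $B_i$ if no other particle were present. Iteration gives
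\[
v_k=(1-L)^ku,\qquad L=\sum_iQ_i .
\]
The main theorem of H\"ofer \cite[Theorem 2.5]{H21} states that $v_k\to v$ in $\dot W^{1,q}(\R^3)$ at the rate $(C\phi_0)^k$, for every $1<q<\infty$, as soon as
\begin{equation}\label{eq:phi0}
\phi_0=\frac{R_{\max}^3}{d_{\min}^3},\qquad R_{\max}=\sup_iR_i,\qquad d_{\min}=\inf_{i\ne j}|X_i-X_j|,
\end{equation}
is small in terms of $q$. The purpose of this paper is to give a simpler proof of this theorem.

\subsection{Results of previous works}

The description of the method by orthogonal projections that we use is that of H\"ofer and Vel\'azquez \cite{HV18}; see also \cite{LLS21} and, for recent work in the energy space, \cite{P26}. It was applied to suspensions by H\"ofer \cite{H18} and by Niethammer and Schubert \cite{NS20}. The obstacle to uniform estimates is that $\nabla Q_iw$ decays only like $|x-X_i|^{-3}$. Adding absolute values therefore loses a logarithm of the number of particles. Hillairet and Wu \cite{HW20} and G\'erard-Varet and Hillairet \cite{GH20} removed this loss by Calder\'on--Zygmund theory, for a modified method that retains only the leading part of each reflection.

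The closest work is \cite{H21} itself, which contains the only proof of the full theorem that we know. There, $Q_iw$ is split into an explicit dipole and a remainder with faster decay. The sum of the dipoles is compared with a singular integral, and the error terms are estimated separately. Together with a spectral gap estimate for $L$, this settles the case $q=2$. For other exponents, the exterior $L^q$ theory and Riesz--Thorin interpolation yield well-posedness and a direct sum decomposition of $\Ws{q}$. The multipole argument is then repeated to obtain the sharp rate.

\subsection{Outline of the proof}

We use two lemmas. Lemma \ref{lem:single} concerns one particle and says that $Q_iw$ is the whole-space Stokes flow generated by a stress supported in $B_i$.

Lemma \ref{lem:interaction} contains the new argument. Surround the particles by disjoint balls $D_i=B_{\theta R_i}(X_i)$. Let $A$ map a stress on $\bigcup_iD_i$ to the strain that each $D_i$ receives from all the others. This operator is bounded on $L^q$ and symmetric, and its values are biharmonic in each $D_i$. Restricting the output of $A$ to $K$ therefore gains a factor $\theta^{-3/q}$. By symmetry, restricting the input to $K$ gains a factor $\theta^{-3/q'}$. The product is the desired rate $\theta^{-3}$, and the theorem follows by summing a geometric series.

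None of the steps listed in the preceding subsection is needed, and no result of \cite{H21} is used. We rely on four textbook facts about the whole space, a ball and a fixed annulus, stated in Section \ref{sec:classical}.

Several ingredients have precedents. The use of the Calder\'on--Zygmund inequality goes back to \cite{HW20,GH20}, and \cite[Appendix A]{HW20} combines it with a mean value formula. The energy estimate and the extension in the proof of Lemma \ref{lem:single} are as in \cite{NS20}, and \cite{H21} also passes to large $q$ by regularity in an annulus. Replacing an inclusion by a polarization stress is classical in the theory of composites \cite{M02}; for rigid particles compare \cite{D22}. Applying an interior estimate in each of the two variables of a symmetric kernel is a familiar device for Green functions, see for instance \cite{AL91}. Here we apply it to the operator $A$ as a whole.

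Section \ref{sec:setting} contains the precise statements. The theorem is proved in Section \ref{sec:proof} and the $L^\infty$ bounds in Section \ref{sec:infty}.

\section{Setting and main results}\label{sec:setting}

\subsection{Weak formulation and the method of reflections}

Let $1<q<\infty$ and $q'=q/(q-1)$. We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, and $C$ for constants that depend only on the exponents. The space $\dot W^{1,q}$ is the completion of $C_c^\infty(\R^3;\R^3)$ in the norm $\|\nabla w\|_q$. Its elements are vector fields modulo constants. We denote its divergence free subspace by $\Ws{q}$, and we set $\Hs=\Ws{2}$ and $\dot W^{-1,q}=(\dot W^{1,q'})^*$. Further, let
\[
(w,\varphi)=\int_{\R^3}\nabla w:\nabla\varphi,\qquad
W_q=\{w\in\Ws{q}: ew=0\text{ in }K\}.
\]
For $f\in\dot W^{-1,q}$, a weak solution of \eqref{eq:strong} is a field $v$ such that
\begin{equation}\label{eq:weak}
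v\in W_q,\qquad (v,\varphi)=\langle f,\varphi\rangle\quad\text{for all }\varphi\in W_{q'}.
\end{equation}
The flow without particles is the unique $u\in\Ws{q}$ with $(u,\varphi)=\langle f,\varphi\rangle$ for all $\varphi\in\Ws{q'}$.

The operator $Q_i$ is the orthogonal projection of $\Hs$ onto the orthogonal complement of $\{\varphi\in\Hs: e\varphi=0\text{ in }B_i\}$. It is symmetric, and for $w,\varphi\in\Hs$ it satisfies
\begin{equation}\label{eq:Q}
eQ_iw=ew\ \text{ in }B_i,\qquad\qquad (Q_iw,\varphi)=0\ \text{ if }e\varphi=0\text{ in }B_i.
\end{equation}

\subsection{Main results}

Our separation assumption is that
\begin{equation}\label{eq:sep}
\text{the balls } D_i=B_{\theta R_i}(X_i),\ i\in I,\text{ are pairwise disjoint.}
\end{equation}

\begin{thm}\label{thm:main}
Let $1<q<\infty$. There are constants $\theta_0\geq4$ and $C$, depending only on $q$, such that the following holds whenever \eqref{eq:sep} is satisfied with $\theta\geq\theta_0$. The operators $Q_i$ and $L=\sum_iQ_i$ extend from $\Hs\cap\Ws{q}$ to bounded operators on $\Ws{q}$. For each $f\in\dot W^{-1,q}$, problem \eqref{eq:weak} has exactly one solution $v$, and the fields $v_k=(1-L)^ku$ satisfy
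\begin{equation}\label{eq:main}
\|\nabla(v_k-v)\|_q\leq C\|ev_k\|_{L^q(K)}\leq C(C\theta^{-3})^k\|eu\|_{L^q(K)}\qquad\text{for all }k\geq0.
\end{equation}
\end{thm}

\begin{rem}
Condition \eqref{eq:sep} holds with $\theta=d_{\min}/(2R_{\max})$, and then $\theta^{-3}=8\phi_0$. Hence Theorem \ref{thm:main} contains \cite[Theorem 2.5]{H21} in full, with the threshold $\bar\phi_0=(2\theta_0)^{-3}$. It is more general, because \eqref{eq:sep} allows $d_{\min}=0$ and $R_{\max}=\infty$. It still excludes pairs of particles that are close relative to their radii.
\end{rem}

We also recover the pointwise bounds of \cite[Corollary 2.8]{H21}. The additional integrability of $f$ assumed there serves to fix additive constants. We fix them by decay at infinity.

\begin{cor}\label{cor:infty}
In the situation of Theorem \ref{thm:main}, suppose that $q>3$, $R_{\max}<\infty$ and
\[
\lambda=\sup_i\sum_{j\ne i}\frac{R_j^3}{|X_i-X_j|^{2q'}}<\infty.
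\]
Then $v_k-v$ has a continuous representative vanishing at infinity, and
\begin{align}
\|v_k-v\|_\infty&\leq C\big(R_{\max}^{1-3/q}+\lambda^{1/q'}\big)(C\theta^{-3})^k\|eu\|_{L^q(K)},\label{eq:infty}\\
\sup_i\Big|\fint_{\partial B_i}(v_k-v)\Big|&\leq C\lambda^{1/q'}(C\theta^{-3})^k\|eu\|_{L^q(K)}.\label{eq:average}
\end{align}
\end{cor}

The results of \cite{H21} on the relaxed iteration $(1-\gamma L)^k$ in $\Hs$ already have short proofs, and we do not revisit them.

\subsection{Classical estimates}\label{sec:classical}

We say that a divergence free field $z$ is a \emph{Stokes flow} in an open set $U$ if $(z,\varphi)=0$ for all divergence free $\varphi\in C_c^\infty(U)$. Let $B=B_1(0)$ and $\Omega=2B\setminus\overline B$. The following facts hold for every $1<q<\infty$.

\begin{enumerate}
\item[(F1)] \emph{The Calder\'on--Zygmund estimate} \cite[Section III.5 and Theorem IV.2.2]{G11}. Divergence free test fields are dense in $\Ws{q}$. Each bounded linear functional $\ell$ on $\Ws{q'}$ has the form $\ell=(w,\cdot)$ for a unique $w\in\Ws{q}$, and $\|\nabla w\|_q\leq C\|\ell\|$. If $z\in\Hs$ represents $\ell$ on divergence free test fields, then $z=w$.

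\item[(F2)] \emph{The interior estimate.} A Stokes flow and all its derivatives are biharmonic, as one sees by testing with $\curl\curl\psi$. If $h$ is biharmonic in $B_r(x)$, then
\[
\sup_{B_{r/2}(x)}\big(|h|+r|\nabla h|\big)\leq C\Big(\fint_{B_r(x)}|h|^q\Big)^{1/q}.
\]
Indeed, $\fint_{\partial B_t(y)}h=h(y)+t^2\Delta h(y)/6$. So $h=\eta*h$ in $B_{r/2}(x)$ for any radial $\eta\in C_c^\infty(B_{r/2}(0))$ with $\int\eta=1$ and $\int|y|^2\eta=0$.

\item[(F3)] \emph{Korn's inequality} \cite{AD17}. For $w\in W^{1,q}(B)$ there is a rigid motion $\rho(x)=a+b\times x$ with $\|w-\rho\|_{W^{1,q}(B)}\leq C\|ew\|_{L^q(B)}$. Consequently, $\|w\|_{W^{1,q}(B)}\leq C(\|ew\|_{L^q(B)}+\|w\|_{L^1(B)})$.

\item[(F4)] \emph{Cattabriga's theorem} \cite{C61}, \cite[Theorem IV.6.1]{G11}. Each $g\in W^{1-1/q,q}(\partial\Omega)$ with $\int_{\partial\Omega}g\cdot n=0$ is the trace of a unique Stokes flow $z\in W^{1,q}(\Omega)$, and $\|z\|_{W^{1,q}(\Omega)}\leq C\|g\|_{W^{1-1/q,q}(\partial\Omega)}$. By uniqueness for the exponent $\min\{2,q\}$, this estimate applies to every Stokes flow in $H^1(\Omega)$ whose trace lies in $W^{1-1/q,q}(\partial\Omega)$.
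\end{enumerate}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In what follows, $F$ and $G$ denote fields of symmetric $3\times3$ matrices. For $F\in L^q(\R^3)$ we use (F1) to define $SF\in\Ws{q}$ and $TF\in L^q(\R^3)$ by
\begin{equation}\label{eq:S}
(SF,\varphi)=\int F:e\varphi\quad\text{for all }\varphi\in\Ws{q'},\qquad\qquad TF=e(SF).
\end{equation}
Both operators are bounded, and $SF$ is a Stokes flow in every open set on which $F$ vanishes. Moreover, $T$ is symmetric: for $F\in L^q$ and $G\in L^{q'}$,
\[
\int G:TF=(SG,SF)=\int F:TG .
\]

\begin{lem}\label{lem:single}
The operator $Q_i$ extends from $\Hs\cap\Ws{q}$ to a bounded operator on $\Ws{q}$. For every $w\in\Ws{q}$ we have $eQ_iw=ew$ in $B_i$, and there is a field $F_i$ vanishing outside $B_i$ such that
\[
Q_iw=SF_i,\qquad \|F_i\|_q\leq C\|ew\|_{L^q(B_i)}.
\]
\end{lem}

\begin{lem}\label{lem:interaction}
Assume \eqref{eq:sep} with $\theta\geq2$. If $F\in L^q(\R^3)$ vanishes outside $K$, then
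\[
\Big(\sum_i\|T(F-\1_{B_i}F)\|_{L^q(B_i)}^q\Big)^{1/q}\leq C\theta^{-3}\|F\|_q .
\]
\end{lem}

We first deduce the theorem and then prove the two lemmas.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w\in\Ws{q}$ and take the fields $F_i$ from Lemma \ref{lem:single}. As the balls $B_i$ are disjoint, $F=\sum_iF_i$ converges in $L^q$. Hence $Lw=\sum_iQ_iw$ converges in $\Ws{q}$, and
\begin{equation}\label{eq:L}
Lw=SF,\qquad F=0\text{ outside }K,\qquad \|\nabla Lw\|_q\leq C\|F\|_q\leq C\|ew\|_{L^q(K)}.
\end{equation}
In particular, $L$ is bounded, and $(Lw,\varphi)=0$ for all $\varphi\in W_{q'}$ by \eqref{eq:S}. In $B_i$ we have $ew=eQ_iw=TF_i$, so that $e(1-L)w=-T(F-F_i)$ there. Lemma \ref{lem:interaction} gives
\begin{equation}\label{eq:contraction}
\|e(1-L)w\|_{L^q(K)}\leq C\theta^{-3}\|ew\|_{L^q(K)}.
\end{equation}

Choose $\theta_0\geq4$ so that the factor $C\theta^{-3}$ in \eqref{eq:contraction} is at most $1/2$ for $\theta\geq\theta_0$, both for $q$ and for $q'$. Iterating \eqref{eq:contraction} proves the second inequality in \eqref{eq:main}. Since $v_n-v_{n+1}=Lv_n$, we also obtain
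\begin{equation}\label{eq:series}
\sum_{n\geq k}\|\nabla(v_n-v_{n+1})\|_q\leq C\sum_{n\geq k}\|ev_n\|_{L^q(K)}\leq2C\|ev_k\|_{L^q(K)}.
\end{equation}
Thus $v_k$ converges in $\Ws{q}$ to a limit $v$ that satisfies the first inequality in \eqref{eq:main}. We have $v\in W_q$ because $\|ev_k\|_{L^q(K)}\to0$. For $\varphi\in W_{q'}$ we have $(Lv_n,\varphi)=0$ for all $n$, and hence $(v,\varphi)=(u,\varphi)=\langle f,\varphi\rangle$. So $v$ solves \eqref{eq:weak}.

Uniqueness follows by the usual duality argument. Let $v$ solve \eqref{eq:weak} with $f=0$, and let $g\in\dot W^{-1,q'}$. We have just shown that there is a solution $w\in W_{q'}$ with force $g$. Then $\langle g,v\rangle=(w,v)=0$. As $g$ is arbitrary, $v=0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:interaction}}

\begin{proof}
Let $D=\bigcup_iD_i$ and $1<s<\infty$. For $G\in L^s(D)$, extended by zero, define $AG$ on $D$ by
\[
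AG=T(G-\1_{D_i}G)\quad\text{in }D_i,\qquad\text{that is,}\qquad A=\1_DT\1_D-\sum_i\1_{D_i}T\1_{D_i}.
\]
The sum is block diagonal, so its norm on $L^s(D)$ is at most that of $T$. Therefore $\|A\|\leq2\|T\|$ on $L^s(D)$. Since $T$ is symmetric, so is $A$.

The field $G-\1_{D_i}G$ vanishes in $D_i$, so $AG$ is biharmonic in $D_i$. By (F2) and $\theta\geq2$,
\[
\int_{B_i}|AG|^s\leq|B_i|\sup_{B_i}|AG|^s\leq C\theta^{-3}\int_{D_i}|AG|^s .
\]
Summing over $i$, we find
\begin{equation}\label{eq:gain}
\|AG\|_{L^s(K)}\leq C\theta^{-3/s}\|AG\|_{L^s(D)}.
\end{equation}

We use \eqref{eq:gain} twice. Since $F$ vanishes outside $K$, the case $s=q'$ gives, for every $G\in L^{q'}(D)$,
\[
\Big|\int_DG:AF\Big|=\Big|\int_KF:AG\Big|\leq\|F\|_q\|AG\|_{L^{q'}(K)}\leq C\theta^{-3/q'}\|F\|_q\|G\|_{L^{q'}(D)}.
\]
Hence $\|AF\|_{L^q(D)}\leq C\theta^{-3/q'}\|F\|_q$. The case $s=q$ now yields
\[
\|AF\|_{L^q(K)}\leq C\theta^{-3/q}\|AF\|_{L^q(D)}\leq C\theta^{-3/q}\theta^{-3/q'}\|F\|_q=C\theta^{-3}\|F\|_q .
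\]
This is the assertion, because $\1_{D_i}F=\1_{B_i}F$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:single}}

\begin{proof}
It suffices to show that
\begin{equation}\label{eq:bilinear}
|(Q_iw,\varphi)|\leq C\|ew\|_{L^q(B_i)}\|e\varphi\|_{L^{q'}(B_i)}
\qquad\text{for } w\in\Hs\cap\Ws{q},\ \varphi\in\Hs\cap\Ws{q'}.
\end{equation}
Indeed, \eqref{eq:bilinear} and (F1) give $\|\nabla Q_iw\|_q\leq C\|\nabla w\|_q$, so $Q_i$ extends by density. By continuity, \eqref{eq:bilinear} and the identity $eQ_iw=ew$ in $B_i$ then hold for all $w\in\Ws{q}$ and $\varphi\in\Ws{q'}$. For fixed $w$, the map $e\varphi|_{B_i}\mapsto(Q_iw,\varphi)$ is thus a well-defined functional on a subspace of $L^{q'}(B_i)$, of norm at most $C\|ew\|_{L^q(B_i)}$. The Hahn--Banach theorem represents it by a field $F_i\in L^q(B_i)$ with the same bound. By \eqref{eq:S}, this means $Q_iw=SF_i$.

Estimate \eqref{eq:bilinear} is invariant under translations and dilations. As $Q_i$ is symmetric, it is also invariant under exchanging $(w,q)$ and $(\varphi,q')$. We may therefore assume that $B_i=B$ and $q\geq2$. Let $z$ be the representative of $Q_iw$ in $L^6(\R^3)$, and let $m=\|ew\|_{L^q(B)}$.

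\medskip
\emph{Step 1: Localization of the test function.} Let $1<s\leq2$ and $\varphi\in\Hs$, and let $\rho$ be the rigid motion that (F3) associates with $\varphi$ for the exponent $s$. Set $\tilde\varphi=\varphi-\rho$ in $B$ and $\tilde\varphi=0$ outside $2B$. In $\Omega$, let $\tilde\varphi$ be the Stokes flow in $H^1(\Omega)$ with these boundary values. It exists by (F4), since $\dv(\varphi-\rho)=0$ in $B$ makes the flux vanish. Then $\tilde\varphi\in\Hs$, and (F3) and (F4) give $\|\nabla\tilde\varphi\|_s\leq C\|e\varphi\|_{L^s(B)}$. Since $e(\varphi-\tilde\varphi)=0$ in $B$, we conclude from \eqref{eq:Q} that
\begin{equation}\label{eq:local}
|(z,\varphi)|=|(z,\tilde\varphi)|\leq C\|\nabla z\|_{L^{s'}(2B)}\|e\varphi\|_{L^s(B)}.
\end{equation}

\emph{Step 2: The bound $\|\nabla z\|_{L^q(2B)}\leq Cm$.} Take $s=2$ and $\varphi=z$ in \eqref{eq:local}. Since $ez=ew$ in $B$ and $q\geq2$, this gives
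\[
\|z\|_6\leq C\|\nabla z\|_2\leq C\|ew\|_{L^2(B)}\leq Cm .
\]
In $B$, the field $z$ differs from $w$ by a rigid motion. So $z\in W^{1,q}(B)$, and (F3) yields $\|z\|_{W^{1,q}(B)}\leq Cm$. Outside $\overline B$, the field $z$ is a Stokes flow by \eqref{eq:Q}. So (F2), with exponent $6$, yields $|z|+|\nabla z|\leq Cm$ on $\partial(2B)$. The trace of $z$ on $\partial\Omega$ therefore has norm at most $Cm$ in $W^{1-1/q,q}(\partial\Omega)$, and (F4) gives $\|z\|_{W^{1,q}(\Omega)}\leq Cm$. This proves the bound.

\medskip
Inserting Step 2 into \eqref{eq:local} with $s=q'$ proves \eqref{eq:bilinear}.
\end{proof}

\begin{rem}
The proof of \eqref{eq:L} uses only that the balls $B_i$ are disjoint. It therefore gives the uniform bound on $L$ from \cite[Theorem 2.1]{H21} as well, in every space $\Ws{q}$.
\end{rem}

\section{Proof of Corollary \ref{cor:infty}}\label{sec:infty}

\begin{proof}
By \eqref{eq:L} and \eqref{eq:series}, we have $v_k-v=\sum_{n\geq k}Lv_n=SF$ for a field $F$ that vanishes outside $K$ and satisfies
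\[
\|F\|_q\leq C\|ev_k\|_{L^q(K)}\leq C(C\theta^{-3})^k\|eu\|_{L^q(K)}.
\]
Let $\Phi(x)=\frac1{8\pi}(|x|^{-1}\Id+|x|^{-3}x\otimes x)$ be the fundamental solution of the Stokes equations. Then $S(\1_{B_j}F)$ is represented by $z_j=-\Phi*\dv(\1_{B_j}F)$. Since $|\nabla\Phi(x)|\leq C|x|^{-2}$ and $2q'<3$, the function $z_j$ is continuous and vanishes at infinity. For finite $J\subset I$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_{j\in J}|z_j(x)|\leq C\Big(\sum_{j\in J}\int_{B_j}\frac{\mathrm{d}y}{|x-y|^{2q'}}\Big)^{1/q'}\Big(\sum_{j\in J}\|F\|^q_{L^q(B_j)}\Big)^{1/q}.
\end{equation}

Choose $i\in J$ such that $X_i$ is nearest to $x$. The integral over $B_i$ is at most $CR_i^{3-2q'}$. For the other $j\in J$ we have $|x-X_j|\geq|X_i-X_j|/2$ and, since $\theta\geq4$, also $R_j\leq|X_i-X_j|/4$. Hence $|x-y|\geq|X_i-X_j|/4$ for $y\in B_j$, and these integrals add up to at most $C\lambda$. The first factor in \eqref{eq:holder} is thus bounded by $C(R_{\max}^{1-3/q}+\lambda^{1/q'})$, uniformly in $x$ and $J$. It follows that $\sum_jz_j$ converges uniformly to a representative of $SF$. This representative is continuous, vanishes at infinity, and satisfies \eqref{eq:infty}.

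For \eqref{eq:average}, fix $i\in I$. If $x\in\partial B_i$ and $y\in B_j$ with $j\ne i$, then $|x-y|\geq|X_i-X_j|/2$. So \eqref{eq:holder} gives $\sum_{j\ne i}|z_j|\leq C\lambda^{1/q'}\|F\|_q$ on $\partial B_i$. Finally, Stokes' formula for a translating sphere reads
\[
\fint_{\partial B_i}\Phi(x-y)\dd S_x=\frac{\Id}{6\pi R_i}\qquad\text{for all }y\in B_i .
\]
Differentiating in $y$ and using Fubini's theorem, we obtain $\fint_{\partial B_i}z_i=0$. This proves \eqref{eq:average}.
\end{proof}

\end{document}
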